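\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\dee}{\partial}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\h}{{\mathbb H}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Rotations and Sobolev mapping]{Rotations and Sobolev mapping of the Bergman projection on Hartogs triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short, self-contained proofs are given of the Sobolev irregularity and regularity theorems of Edholm and McNeal for the Bergman projection on Hartogs triangles. On the classical triangle, the argument enlarges their range of $L^p_1$ boundedness from $\frac43<p<2$ to $1<p<2$.
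\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

For a bounded domain $\Omega\subset\C^2$, an exponent $1<p<\infty$, and an integer $k\ge0$, write $L^p_k(\Omega)$ for the space of functions whose weak derivatives through order $k$ lie in $L^p(\Omega)$, normed by
\[
\norm{f}_{L^p_k(\Omega)}^p=\sum_{|\alpha|\le k}\int_\Omega|\dee^\alpha f|^p\,dV .
\]
The purpose of this paper is to simplify the proofs of the two main theorems of Edholm and McNeal \cite{EM20}, which describe how the Bergman projection of a Hartogs triangle acts on these spaces.

The Bergman projection $\bm B$ is the orthogonal projection of $L^2(\Omega)$ onto its holomorphic elements. In terms of the Bergman kernel,
\begin{equation}\label{E:B}
\bm Bf(z)=\int_\Omega B_\Omega(z,w)f(w)\,dV(w),
\end{equation}
and, as in \cite{EM20}, this formula gives the meaning of $\bm Bf$ outside $L^2$. On many smooth pseudoconvex domains $\bm B$ preserves Sobolev spaces \cite{BS91,MS94,PS77}, although worm domains show that it need not \cite{Bar92}. The domains considered here,
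\begin{equation}\label{E:H}
\h_\gamma=\{z\in\C^2:|z_1|^\gamma<|z_2|<1\},\qquad\gamma>0,
\end{equation}
are singular at the origin, and even $L^p$ boundedness is restricted \cite{EM17}. On the classical triangle $\h_1$ it holds exactly for $\frac43<p<4$; see \cite{CZ16,Chen17a}.

The first result is \cite[Theorem 1.3]{EM20}. As in that paper, a rational exponent $\frac mn$ is written in lowest terms.

\begin{theorem}\label{T:Irreg}
Let $m,n$ be coprime positive integers, and let $\bm B$ be the Bergman projection of $\h_{m/n}$.
\begin{itemize}
\item[(1)] There is no integer $k\ge1$ for which $\bm B$ preserves $L^2_k(\h_{m/n})$.
\item[(2)] Given integers $j,l\ge0$, there is an $f\in C^\infty(\overline{\h_{m/n}})$, which may be taken compactly supported in $\h_{m/n}$, such that
\[
\frac{\dee^{j+l}\bm Bf}{\dee z_1^j\,\dee z_2^l}\notin L^p(\h_{m/n})
\quad\text{whenever}\quad
p\ge\frac{2m+2n}{m(l+1)+n(j+1)-1}.
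\]
\end{itemize}
\end{theorem}

The second contains \cite[Theorem 1.4]{EM20}, which is the case $\frac43<p<2$.

\begin{theorem}\label{T:Reg}
Let $1<p<\infty$. On $\h_1$, the integral \eqref{E:B} converges absolutely for every $f\in L^p_1(\h_1)$, and $\bm B$ is bounded on $L^p_1(\h_1)$ if and only if $p<2$.
\end{theorem}

The range $1<p\le\frac43$ appears to be new. It shows that Sobolev regularity can occur below the interval of $L^p$ boundedness, a possibility left open in \cite[Section 3]{EM20}.

Both proofs rest on the fact that Bergman projections commute with rotations. Theorem \ref{T:Irreg} is proved in Section \ref{S:Irreg}, which can be read on its own. The singular monomial used there is the one chosen in \cite{EM17,EM20}. The proof in \cite{EM20} is already short, but it imports from \cite{EM17} a formula for the projection of $z_1^a\bar z_2^b$, which comes from the monomial expansion of the Bergman space. Here a symmetry argument takes the place of that formula, and no kernel, basis, or series is needed.

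The larger saving is in Theorem \ref{T:Reg}, proved in Section \ref{S:Reg}. The proof in \cite{EM20} uses an asymmetric Schur lemma, a weighted Forelli--Rudin estimate, a mapping theorem for a two-parameter class of kernels on $\h_{m/n}$, a modified kernel for the $z_1$ derivative, and the $L^p$ theory of $\bm B$ on $\h_1$. All of these are avoided by one observation: if $f\in L^p_1(\h_1)$, then $vf(uv,v)$ and its angular derivatives belong to the \emph{unweighted} space $L^p$ of the bidisc. After that, three elementary facts about the bidisc suffice; they are proved in Section \ref{S:Bidisc}. Section \ref{S:Higher} applies the same argument to higher derivatives and to the sub-Bergman projection of \cite{CEM19,EM20}.

The tools themselves are familiar. Passing from $\h_1$ to a product domain is the method of \cite{CS13,CZ16,MM92}, and rotation fields were used for Sobolev estimates in \cite{Bar82,Str86}, as well as in \cite{EM20}. The closest argument to Section \ref{S:Reg} is that of Chen \cite{Chen17b}, who combined these two ideas to map $L^p_k(\h_1)$ into the Sobolev space with weight $|z_2|^{kp}$, for $\frac43<p<4$. That proof relies on a weighted estimate for the projection on the punctured disc, which is the source of the number $\frac43$ and is not needed here. Lemma \ref{L:Weight} is a variant of a lemma in \cite[Section 5]{CZ16}. Lemma \ref{L:Transfer} uses a weak form of Hardy's inequality; compare \cite{PZ22}, where inequalities of Hardy type are applied to $\bar\dee$ on $\h_1$.

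The notation $X\lesssim Y$ stands for $X\le CY$, with $C$ depending only on the exponents and orders of differentiation involved. Sobolev functions are represented so as to be absolutely continuous along almost every ray and circle of polar coordinates.

\section{Estimates on the bidisc}\label{S:Bidisc}

Let $D$ be the unit disc and $D^*=D\setminus\{0\}$. The Bergman projection of $D^2$ is
\begin{equation}\label{E:P}
\bm PG(u,v)=\frac1{\pi^2}\int_{D^2}\frac{G(\xi,\eta)}{(1-u\bar\xi)^2(1-v\bar\eta)^2}\,dV(\xi,\eta).
\end{equation}
The kernel and its derivatives are bounded while $(u,v)$ stays in a compact subset of $D^2$. Hence $\bm PG$ is holomorphic for every $G\in L^1(D^2)$, and may be differentiated under the integral.

\subsection{$L^p$ boundedness}
The first fact goes back to \cite{ZJ64}. The usual proof, after \cite{FR74}, is included for completeness.

\begin{lemma}\label{L:Lp}
$\bm P$ is bounded on $L^p(D^2)$ for $1<p<\infty$.
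\end{lemma}

\begin{proof}
By Fubini's theorem it suffices to treat the kernel $K(u,\xi)=|1-u\bar\xi|^{-2}$ on $D$. Put $\delta(u)=1-|u|^2$. The mean of $K(u,\cdot)$ over the circle $\delta(\xi)=s$ is $(1-|u|^2(1-s))^{-1}$, so for $0<\epsilon<1$,
\[
\int_DK(u,\xi)\,\delta(\xi)^{-\epsilon}\,dV(\xi)\le\pi\int_0^\infty\frac{s^{-\epsilon}\,ds}{\max(s,\delta(u))}=\frac{\pi\,\delta(u)^{-\epsilon}}{\epsilon(1-\epsilon)}.
\]
Let $\frac1p+\frac1q=1$. H\"older's inequality and the case $\epsilon=\frac1p$ give
\[
\Big(\int_DK(u,\cdot)\,|G|\,dV\Big)^p\lesssim\delta(u)^{-1/q}\int_DK(u,\cdot)\,|G|^p\,\delta^{1/q}\,dV.
\]
Integrate in $u$, using the symmetry of $K$ and the case $\epsilon=\frac1q$.
\end{proof}

\subsection{Angular derivatives}
For a complex variable $u=re^{i\theta}$, let
\[
\ct_u=\frac1i\frac{\dee}{\dee\theta}=u\frac{\dee}{\dee u}-\bar u\frac{\dee}{\dee\bar u}.
\]
If $h$ is holomorphic, then $\ct_uh=uh_u$, where $h_u=\dee h/\dee u$.

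\begin{lemma}\label{L:Commute}
Let $\ct$ be $\ct_u$ or $\ct_v$. If $G$ has locally integrable first derivatives on $D\times D^*$ and $G,\ct G\in L^1(D^2)$, then $\ct\bm PG=\bm P\ct G$.
\end{lemma}

\begin{proof}
The kernel in \eqref{E:P} depends on $\arg u$ and $\arg\xi$ only through their difference, so $\ct_u$ acts on it as $-\ct_\xi$. Integrate by parts in the periodic variable $\arg\xi$. The case of $\ct_v$ is the same.
\end{proof}

\subsection{Removing a weight}
Let $E=\{(u,v)\in D^2:|u|>\frac12,\ |v|>\frac12\}$.

\begin{lemma}\label{L:Weight}
If $h$ is holomorphic on $D^2$, $1<p<\infty$, and $t>-2$, then
\[
\int_{D^2}|h|^p\,|v|^t\,dV\lesssim\int_E|h|^p\,dV.
\]
\end{lemma}

\begin{proof}
In one variable, the mean $\mu(r)$ of $|h|^p$ over $|v|=r$ is nondecreasing, by subharmonicity. Thus
\[
\int_0^{1/2}\mu(r)\,r^{t+1}\,dr\lesssim\mu(\tfrac12)\lesssim\int_{1/2}^1\mu(r)\,r\,dr,
\]
and so $\int_D|h|^p|v|^t\,dV\lesssim\int_{1/2<|v|<1}|h|^p\,dV$. Apply this in $v$, and then in $u$ with $t=0$.
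\end{proof}

\section{Irregularity on $\h_{m/n}$}\label{S:Irreg}

Every square integrable monomial is the projection of a test function. This is an instance of the standard fact that Toeplitz operators with rotation invariant symbols are diagonal (see, e.g., \cite{QV07}), and it follows from symmetry alone.

\begin{lemma}\label{L:Monomial}
If a Laurent monomial $g$ is holomorphic and square integrable on $\h_\gamma$, then $g=\bm Bf$ for some $f\in C_c^\infty(\h_\gamma)$.
\end{lemma}

\begin{proof}
Take $f=\chi g$, where $\chi\in C_c^\infty(\h_\gamma)$ depends only on $|z_1|,|z_2|$ and is normalized by $\langle\chi g,g\rangle=\langle g,g\rangle$. A rotation $z\mapsto(e^{is}z_1,e^{it}z_2)$ acts unitarily on $L^2(\h_\gamma)$ and maps the holomorphic subspace onto itself, so it commutes with $\bm B$. It multiplies $f$ and $g$ by the same constant. Therefore $\bm Bf/g$ is a rotation invariant holomorphic function on the connected set $\h_\gamma\setminus\{z_1=0\}$, and hence is constant. The constant is $1$, because $\langle\bm Bf,g\rangle=\langle f,g\rangle=\langle g,g\rangle$.
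\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Irreg}]
For $\alpha\in\Z^2$ with $\alpha_1\ge0$, call $N=-n\alpha_1-m\alpha_2$ the \emph{order} of $z^\alpha$. For $p>0$, polar coordinates give
\[
\int_{\h_{m/n}}|z^\alpha|^p\,dV=\frac{4\pi^2}{p\alpha_1+2}\int_0^1r^{(2m+2n-pN)/m}\,\frac{dr}r,
\]
so $z^\alpha\in L^p$ exactly when $pN<2m+2n$.

Since $m$ and $n$ are coprime, there are integers $a,b$ with $mb-na=m+n-1$. Adding a multiple of $(m,n)$ to $(a,b)$ makes $a\ge j$ and $b\ge1$. The monomial $g=z_1^az_2^{-b}$ has order $m+n-1$, so it lies in $L^2$, and Lemma \ref{L:Monomial} gives $g=\bm Bf$ with $f\in C_c^\infty(\h_{m/n})$. But $\dee_{z_1}^j\dee_{z_2}^lg$ is a nonzero multiple of a monomial of order $m(l+1)+n(j+1)-1$. This proves (2).

For $(j,l)=(0,1)$ that order is $2m+n-1\ge m+n$, so $\dee_{z_2}\bm Bf\notin L^2$. As $f$ belongs to every $L^2_k$, this proves (1).
\end{proof}

\begin{remark}
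Part (1) holds for every real $\gamma>0$. Indeed, $z_2^{-b}\in L^2(\h_\gamma)$ exactly when $b<1+\frac1\gamma$. For the largest such integer $b$, which is positive, the $z_2$ derivative of $z_2^{-b}$ is not in $L^2$, and Lemma \ref{L:Monomial} applies.
\end{remark}

\section{Regularity on $\h_1$}\label{S:Reg}

\subsection{Passage to the bidisc}
The map $\Phi(u,v)=(uv,v)$ is a biholomorphism of $D\times D^*$ onto $\h_1$ with Jacobian determinant $v$, so it pulls $dV$ back to $|v|^2\,dV$. Square integrable holomorphic functions extend across $\{v=0\}$, so $D\times D^*$ has the same Bergman kernel as $D^2$. The transformation law for Bergman kernels \cite[Proposition 1.4.12]{Kra01} therefore reads
\[
v\,B_{\h_1}\big(\Phi(u,v),\Phi(\xi,\eta)\big)\,\bar\eta=B_{D^2}\big((u,v),(\xi,\eta)\big).
\]
Given $f$ on $\h_1$, set $F=f\circ\Phi$. If $vF\in L^1(D^2)$, a change of variables shows that \eqref{E:B} converges absolutely and that
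\begin{equation}\label{E:Transfer}
(\bm Bf)\circ\Phi=\frac hv,\qquad\text{where } h=\bm P(vF).
\end{equation}

\begin{lemma}\label{L:Transfer}
Let $1<p<\infty$ and $f\in L^p_1(\h_1)$. Then $vF$, $\ct_u(vF)$ and $\ct_v(vF)$ have $L^p(D^2)$ norms $\lesssim\norm f_{L^p_1(\h_1)}$.
\end{lemma}

\begin{proof}
Put $M=(|f|+|\nabla f|)\circ\Phi$, so that $\int_{D^2}M^p|v|^2\,dV\lesssim\norm f_{L^p_1}^p$. By the chain rule, $|\nabla_uF|\lesssim|v|M$ and $|\nabla_vF|\lesssim M$. Hence
\[
|v\ct_uF|^p+|v\ct_vF|^p\lesssim|v|^{2p}M^p\le|v|^2M^p.
\]
Since $\ct_u(vF)=v\ct_uF$ and $\ct_v(vF)=vF+v\ct_vF$, only $vF$ remains to be estimated.

Fix $u$ and $\arg v$, and regard $F$ and $M$ as functions of $r=|v|$. For $r<\frac12<s<1$ one has $|F(r)|\le|F(s)|+\int_r^1|F'|$. Averaging in $s$ and using H\"older's inequality gives $|F(r)|^p\lesssim\int_r^1M^p$. Therefore
\[
\int_0^{1/2}|rF(r)|^p\,r\,dr\lesssim\int_0^1M(s)^p\int_0^sr^{p+1}\,dr\,ds\le\int_0^1M(s)^p\,s^3\,ds.
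\]
The integral over $\frac12<r<1$ obeys the same bound, because $|F|\le M$. Integration in $u$ and $\arg v$ yields $\int_{D^2}|vF|^p\,dV\lesssim\int_{D^2}M^p|v|^2\,dV$.
\end{proof}

\subsection{Boundedness on $L^p_1$}

\begin{proof}[Proof of Theorem \ref{T:Reg}]
Let $f\in L^p_1(\h_1)$. By Lemma \ref{L:Transfer}, the integral \eqref{E:B} converges absolutely and \eqref{E:Transfer} holds. Lemma \ref{L:Commute} gives $uh_u=\bm P\ct_u(vF)$ and $vh_v=\bm P\ct_v(vF)$. Since $|u|,|v|>\frac12$ on $E$, Lemmas \ref{L:Lp} and \ref{L:Transfer} imply
\begin{equation}\label{E:Outer}
\int_E\big(|h|^p+|h_u|^p+|h_v|^p\big)\,dV\lesssim\norm f_{L^p_1(\h_1)}^p.
\end{equation}
In the coordinates $u=z_1/z_2$, $v=z_2$, the holomorphic function $\bm Bf$ and its $z_1$ and $z_2$ derivatives are
\[
\frac hv,\qquad\frac{h_u}{v^2},\qquad\frac{vh_v-uh_u-h}{v^2}.
\]
Consequently
\[
\norm{\bm Bf}_{L^p_1(\h_1)}^p\lesssim\int_{D^2}\big(|h|^p+|h_u|^p+|h_v|^p\big)\,|v|^{2-2p}\,dV.
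\]
If $p<2$, then $2-2p>-2$, so Lemma \ref{L:Weight} and \eqref{E:Outer} bound the right side by a constant times $\norm f^p_{L^p_1(\h_1)}$. If $p\ge2$, boundedness is ruled out by Theorem \ref{T:Irreg}(2) with $m=n=1$ and $(j,l)=(0,1)$.
\end{proof}

\section{Higher derivatives and the sub-Bergman projection}\label{S:Higher}

The Bergman kernel of $\h_1$ is the sum of $z^\alpha\bar w^\alpha/\norm{z^\alpha}_{L^2}^2$ over the indices with $\alpha_1\ge0$ and $\alpha_1+\alpha_2\ge-1$. Discarding the terms with $\alpha_1+\alpha_2=-1$ gives the kernel of the $L^\infty$ sub-Bergman projection $\widetilde{\bm B^\infty}$ of \cite{CEM19,EM20}. Since $z^\alpha\circ\Phi=u^{\alpha_1}v^{\alpha_1+\alpha_2}$, this amounts to subtracting from the kernel in \eqref{E:P} its value at $v=0$. In the notation of \eqref{E:Transfer},
\begin{equation}\label{E:Sub}
(\widetilde{\bm B^\infty}f)\circ\Phi=\frac{h(u,v)-h(u,0)}v.
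\end{equation}
Part (2) below is stated in \cite[Section 5]{EM20}, where the case $k=1$ is proved and the cases $k=2,3$ are left to the reader.

\begin{corollary}\label{C:Higher}
Let $k\ge1$ be an integer and $1<p<\infty$.
\begin{itemize}
\item[(1)] $\bm B$ is bounded on $L^p_k(\h_1)$ if and only if $p<\frac4{k+1}$.
\item[(2)] $\widetilde{\bm B^\infty}$ is bounded on $L^p_k(\h_1)$ if $p<\frac4k$.
\end{itemize}
\end{corollary}

\begin{proof}
Necessity in (1) is Theorem \ref{T:Irreg}(2) with $m=n=1$ and $j+l=k$.

Under $\Phi$, the fields $\ct_u$ and $\ct_v$ become $\ct_{z_1}$ and $\ct_{z_1}+\ct_{z_2}$. Any nonempty product of these has polynomial coefficients that vanish at the origin, and so are $O(|z_2|)$ on $\h_1$. Hence, for $1\le a+b\le k$,
\[
|v\,\ct_u^a\ct_v^bF|\lesssim|v|^2\sum_{|\alpha|\le k}|\dee^\alpha f|\circ\Phi.
\]
Together with the bound for $vF$ in Lemma \ref{L:Transfer}, this shows that $\ct_u^a\ct_v^b(vF)=v\,\ct_u^a(1+\ct_v)^bF$ has $L^p(D^2)$ norm $\lesssim\norm f_{L^p_k(\h_1)}$ whenever $a+b\le k$. By Lemmas \ref{L:Lp} and \ref{L:Commute}, so does $(u\dee_u)^a(v\dee_v)^bh$. Thus $\norm h_{L^p_k(E)}\lesssim\norm f_{L^p_k(\h_1)}$.

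The function to be estimated has the form $v^{-d}\psi$ with $\psi$ holomorphic on $D^2$. In (1), $d=1$ and $\psi=h$. In (2), $d=0$ and $\psi$ is the quotient \eqref{E:Sub}. In both cases $\norm\psi_{L^p_k(E)}\lesssim\norm h_{L^p_k(E)}$, since $|\dee_u^ah(u,0)|^p$ is at most the mean of $|\dee_u^ah(u,\cdot)|^p$ over $\frac12<|v|<1$. Each of the operators $\dee_{z_1}=v^{-1}\dee_u$ and $\dee_{z_2}=v^{-1}(v\dee_v-u\dee_u)$ raises the order of the pole along $v=0$ by at most one. So the $p$-th power of the $L^p_k(\h_1)$ norm in question is
\[
\lesssim\sum_{a+b\le k}\int_{D^2}|\dee_u^a\dee_v^b\psi|^p\,|v|^{2-(d+k)p}\,dV.
\]
When $(d+k)p<4$, Lemma \ref{L:Weight} bounds this by a constant times $\norm\psi^p_{L^p_k(E)}$.
\end{proof}

\end{document}
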